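\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\pD}[2]{\frac{\partial#1}{\partial#2}}

\title{On the completeness of the deformation equations for linear Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schmid showed that a solution of the deformation equation of a linear Hamiltonian system $Jy'=(\lambda W+H)y$ yields a quasilinear PDE for the eigenvalues. We prove the converse for $2\times2$ systems on $(0,1)$ with regular singular endpoints and a general rational coefficient matrix, whose further poles may have any number and order. We construct an explicit system of first order PDEs and show that it generates every polynomial differential equation, of any order and with arbitrary continuous coefficients, that holds for infinitely many eigenvalues. If the coefficients are entire functions, it is enough that the equation holds for one eigenvalue.
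\end{abstract}

\maketitle

\section{Introduction}

The eigenvalues of a boundary value problem can seldom be written in closed form, but they sometimes solve a differential equation in the parameters. An example from relativity is the Chandrasekhar--Page angular equation. Batic, Schmid and Winklmeier \cite{BSW} found that its eigenvalues $\Lambda(\mu,\nu)$ satisfy
\[
(\mu-2\nu\Lambda)\pD{\Lambda}{\mu}+(\nu-2\mu\Lambda)\pD{\Lambda}{\nu}+2\kappa\mu+2\mu\nu=0 .
\]
Schmid \cite{S1} turned this into a method for systems $Jy'=(\lambda W(x)+H(x;u))y$. Under suitable conditions at the endpoints, a solution $G,f_k,g$ of the \emph{deformation equation}
\begin{equation}\label{Def}
\pD{G}{x}+(\lambda W+H)JG-GJ(\lambda W+H)=\sum_k f_k\pD{H}{u_k}+gW
\end{equation}
forces the eigenvalues to satisfy
\begin{equation}\label{PDE}
\sum_k f_k(\lambda;u)\pD{\lambda}{u_k}=g(\lambda;u).
\end{equation}
He gave one such PDE for each of several families, and later applied the method to the spheroidal wave equation \cite{S2}. These papers leave open whether \eqref{Def} is necessary for \eqref{PDE}, how many equations \eqref{PDE} there are, and whether the eigenvalues satisfy other equations that are nonlinear or of higher order.

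We answer these questions for $2\times2$ systems with regular singular endpoints $0$ and $1$, when the remaining part of $H$ is a general rational matrix with $3N$ free coefficients and any number of movable poles. This class contains the families in \cite[Sections 5.1, 5.2 and 6.1]{S1}. The eigenvalues satisfy exactly $N$ independent equations \eqref{PDE} that are polynomial in $\lambda$, and all of them come from \eqref{Def}. Our main result, Theorem \ref{Main}, states that these $N$ equations generate every PDE which is polynomial in $\lambda$ and its derivatives and holds for infinitely many eigenvalues. The coefficients may be arbitrary continuous functions of $u$. For polynomial or entire coefficients, a single eigenvalue suffices. No genericity of the exponents at the endpoints is required.

The solutions of \eqref{Def} that we use are the isomonodromic deformations of Jimbo, Miwa and Ueno \cite{JMU}, adapted to Schmid's normal form. The difficulty lies in excluding all further equations, which is a problem in the tradition of H\"older's theorem on the Gamma function \cite{Hoe}. The closest result of this kind that we draw on for comparison is due to Bl\'azquez-Sanz, Casale and D\'iaz Arboleda \cite{BCD}. They use the Malgrange--Galois groupoid to exclude additional algebraic PDEs for parameter dependent solutions of Painlev\'e VI. Our proof proceeds instead through formal WKB series. It uses the hypervirial recursion of Swenson and Danforth \cite{SD}, the large monodromy of hyperelliptic curves (cf.\ A'Campo \cite{AC}), and the Whittaker model for a turning point that merges with a simple pole \cite{KKKT,KT}. We prove the versions of these tools that we need.

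Section \ref{sec:Sys} constructs the $N$ equations. In Section \ref{sec:Scalar} we restrict the parameters to a slice on which the system becomes a scalar equation. Section \ref{sec:WKB} shows that a formal period of this equation satisfies no algebraic PDE, and Section \ref{sec:Conv} carries this over to the eigenvalues. Section \ref{sec:Ex} returns to the examples of \cite{S1}.

\section{Linear $2\times2$ systems with rational coefficients}\label{sec:Sys}

Fix $\alpha,\beta>0$, $\gamma\in\R$ and integers $s\ge0$, $n_1,\dots,n_s\ge1$, $N\ge\max(1,n_1+\dots+n_s)$. On $(0,1)$ we consider $Jy'=Ky$ with $K=\lambda W+H$ in the complementary triangular form of \cite[Theorem 4.2]{S1}:
\begin{gather*}
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
W=\begin{pmatrix}\frac1{1-x}&0\\0&\frac1x\end{pmatrix},\quad
H=\frac1x\begin{pmatrix}0&\alpha\\ \alpha&\gamma\end{pmatrix}
+\frac1{1-x}\begin{pmatrix}-\gamma&\beta\\ \beta&0\end{pmatrix}+U,\\
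U=\begin{pmatrix}A&B\\B&C\end{pmatrix}
=\frac1{D(x)}\sum_{k=0}^{N-1}x^k\begin{pmatrix}a_k&b_k\\b_k&c_k\end{pmatrix},\qquad
D(x)=\prod_{i=1}^s(1-\tau_ix)^{n_i}.
\end{gather*}
The parameters $u=(a,b,c,\tau)$ range over $\mathcal U=\R^{3N}\times(-\infty,1)^s$.

By \cite[Lemma 4.3]{S1}, both endpoints are in the limit point case, and the eigenfunctions are the nontrivial solutions that tend to zero at $0$ and $1$. Let $\chi(\lambda,u)$ be the determinant of the two Frobenius solutions that behave like $x^\alpha(1,0)^{\mathrm T}$ at $0$ and like $(1-x)^\beta(0,1)^{\mathrm T}$ at $1$. It is holomorphic for complex $\lambda,a,b,c$ and $\tau_i\notin[1,\infty)$. For $u\in\mathcal U$ the spectrum is the zero set of $\chi$. These zeros are simple, because there $\partial\chi/\partial\lambda$ is a nonzero multiple of $\int_0^1y^{\mathrm T}Wy\dx$ for a real eigenfunction $y$.

Since $U$ is a bounded perturbation, the eigenvalues are real analytic functions $\lambda_n^\pm$, $n\ge0$, on all of $\mathcal U$ \cite[Chap.~VII]{Kato}. By \cite[Lemma 5.1]{S1} they can be labelled so that
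\begin{equation}\label{Unpert}
\lambda_n^\pm=\pm\sqrt{\gamma^2+(2\alpha+n+1)(2\beta+n+1)}\quad\text{for }U=0 .
\end{equation}
From now on, an eigenvalue means one of these functions.

To solve \eqref{Def}, expand $U$ at $x=0$, delete the terms of degree less than $j$, and divide by $x^j$. Call the resulting rational matrix $U_j$ and its entries $A_j,B_j,C_j$. For $j=0,\dots,N-1$ put
\begin{gather*}
\eta_j=\beta A_j(1)+(\gamma-\lambda)B_j(1)-\alpha C_j(1),\qquad
g_j=(\lambda+\gamma)\eta_j+2\alpha\lambda C_j(1),\\
G_j=\lambda xU_j(x)+\begin{pmatrix}0&\eta_j/2\\ \eta_j/2&-\lambda C_j(1)\end{pmatrix},\\
S_j=\pD{G_j}{x}+KJG_j-G_jJK-g_jW-\lambda\sum_{i=1}^s\tau_i^{j+1}\pD{U}{\tau_i}.
\end{gather*}

\begin{Theorem}\label{Exist}
The matrix $DS_j$ is a symmetric polynomial in $x$ of degree less than $N$, with coefficients in $\R[\lambda,u,1/D(1)]$. If $u_k$ is a coefficient of $DU$, let $f_{jk}$ be the corresponding coefficient of $DS_j$, and if $u_k=\tau_i$, let $f_{jk}=\lambda\tau_i^{j+1}$. Then $G_j,f_{jk},g_j$ solve \eqref{Def}, and every eigenvalue is a solution $\Lambda$ of
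\begin{equation}\label{Fj}
F_j:=\sum_kf_{jk}(\Lambda;u)\pD{\Lambda}{u_k}-g_j(\Lambda;u)=0,\qquad j=0,\dots,N-1 .
\end{equation}
The determinant $\Delta(\lambda;u)$ of the $N\times N$ matrix of those $f_{jk}$ that belong to $c_0,\dots,c_{N-1}$ does not vanish identically along any eigenvalue.
\end{Theorem}

\begin{proof}
For symmetric $G$, the three entries of $G'+KJG-GJK$ are
\begin{gather*}
G_{11}'+2(K_{12}G_{11}-K_{11}G_{12}),\qquad
G_{12}'+K_{22}G_{11}-K_{11}G_{22},\\
G_{22}'+2(K_{22}G_{12}-K_{12}G_{22}).
\end{gather*}
For $G=G_j$ we have $G_{11}(0)=G_{22}(1)=0$. Hence the only polar terms at the endpoints are
\[
\frac{2\beta G_{11}(1)-2(\lambda-\gamma)G_{12}(1)}{1-x}\quad\text{and}\quad
\frac{2(\lambda+\gamma)G_{12}(0)-2\alpha G_{22}(0)}{x},
\]
in the first and the last entry. Both numerators equal $g_j$, so $S_j$ is regular at $0$ and $1$.

By continuity we may assume that the $\tau_i$ are distinct and nonzero. Put $m=N-1-\deg D\ge-1$. The difference $G_j-\lambda x^{1-j}K$ is bounded near each $1/\tau_i$ and near $\infty$, and scalar multiples of $K$ do not contribute to $KJG-GJK$. So $KJG_j-G_jJK$ has a pole of order at most $n_i$ at $1/\tau_i$ and is $O(x^m)$ at infinity. The other terms of $S_j$ are also $O(x^m)$, and the poles of order $n_i+1$ in its first and last term cancel. Thus $DS_j$ is a polynomial of degree less than $N$. Its coefficients lie in the stated ring, as one sees by expanding at $x=0$. This proves \eqref{Def}.

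The passage to \eqref{Fj} is the argument of \cite[Theorem 2.3]{S1}. For a real normalized eigenfunction $y$ we have $\partial\lambda/\partial u_k=-\int_0^1y^{\mathrm T}(\partial H/\partial u_k)y\dx$. By \eqref{Def}, therefore, $g_j-\sum_kf_{jk}\,\partial\lambda/\partial u_k=[y^{\mathrm T}G_jy]_0^1=0$.

Finally let $c=0$ and $\tau=0$. The last entry of $S_j$ is then $2\lambda(\lambda+\gamma)B_j(x)$, and so $\Delta=\pm(2\lambda(\lambda+\gamma)b_{N-1})^N$. By \eqref{Unpert} this is nonzero along any given eigenvalue if $u$ is small and $b_{N-1}\ne0$.
\end{proof}

\section{Reduction to a scalar equation}\label{sec:Scalar}

The equations \eqref{Fj} can be solved for the derivatives with respect to $c$. We therefore study the slice $c=0$, with coordinates $w=(a,b,\tau)$. Put
\begin{gather*}
d=2N,\quad \ell=d+s,\quad \rho=2\alpha,\quad \sigma=2\beta+1,\quad
\lambda_*^2=\gamma^2+(2\alpha+1)(2\beta+1),\\
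p=x(1-x),\qquad h=x^\rho(1-x)^\sigma,\qquad L\phi=-h^{-1}(ph\phi')'.
\end{gather*}
For $c=0$ and $\lambda\ne-\gamma$, the system gives $y_2=x(y_1'-K_{12}y_1)/(\lambda+\gamma)$ and
\[
(xy_1')'=\big((xK_{12})'+xK_{12}^2-(\lambda+\gamma)K_{11}\big)y_1 .
\]
With $y_1=x^\alpha(1-x)^{\beta+1}\phi$ this becomes $(L+Q)\phi=0$, where
\begin{equation}\label{Q}
Q=\lambda_*^2-\lambda^2+pB^2+(1-x)(xB)'+2(\alpha(1-x)+\beta x)B-(\lambda+\gamma)(1-x)A .
\end{equation}
Since $D^2Q$ is a polynomial of degree at most $d$, we can write
\begin{equation}\label{Qz}
Q=z_0+V,\qquad V=D^{-2}(z_1x+\dots+z_dx^d).
\end{equation}
Let $z_{d+i}=\tau_i$, $v=(z_1,\dots,z_\ell)$ and $z=(z_0,v)$. Then \eqref{Q} defines a polynomial map $z=\Theta(\lambda,w)$ of $\C^{\ell+1}$ into itself, with $\Theta(\lambda,0)=(\lambda_*^2-\lambda^2,0)$.

We regard $L$ as the self-adjoint Jacobi operator in $\mathrm L^2((0,1),h\dx)$. The eigenfunctions of $L+V$ are the nontrivial solutions that are holomorphic at $0$ and $1$. Hence $\chi=0$ if and only if $-z_0$ is an eigenvalue of $L+V$. For small $v$, let $E_n(v)$ be the eigenvalue with $E_n(0)=n(n+\rho+\sigma+1)$. Comparison with \eqref{Unpert} shows that
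\begin{equation}\label{Link}
z_0=-E_n(v)\quad\text{for }z=\Theta(\lambda_n^\pm(w),w)\text{ and small }w .
\end{equation}

\begin{Lemma}\label{Jac}
The Jacobian determinant of $\Theta$ is not identically zero.
\end{Lemma}

\begin{proof}
As $\Theta$ preserves $\tau$, it suffices to consider the remaining variables at $\tau=0$. The $N$ coefficients of $x^{2N},\dots,x^{N+1}$ in $Q$ come from $pB^2$ alone. Their Jacobian with respect to $b_{N-1},\dots,b_0$ is triangular with diagonal entries $-2b_{N-1}$. Next, $Q(1)=\lambda_*^2-\lambda^2+2\beta B(1)$ determines $\lambda$ locally, and then \eqref{Q} determines $A$. So the differential is invertible when $b_{N-1}\lambda(\lambda+\gamma)\ne0$.
\end{proof}

\begin{Lemma}\label{Branch}
Analytic continuation of any eigenvalue along closed complex paths starting at $u=0$ yields infinitely many different eigenvalues.
\end{Lemma}

\begin{proof}
We first treat the eigenvalues $E_n(\xi)$ of $L+\xi x$. For $|\xi|\le r$ the spectrum lies in the union of the closed discs of radius $r$ about the points $E_j(0)$. The gaps between these points grow linearly in $j$. So every component of the union consists of finitely many discs, and the component containing a fixed $E_n(0)$ has diameter $O(r^2)$ as $r\to\infty$. The eigenvalues in a component are the roots of a monic polynomial with coefficients holomorphic in $|\xi|<r$ \cite[Chap.~VII, \S1]{Kato}, and they are simple at $\xi=0$. Hence $E_n$ can be continued along all paths that avoid a discrete set. Closed paths lead to germs $E_j$ with $j$ in some set $\mathcal J$.

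If $\mathcal J$ were finite, then $\sum_{j\in\mathcal J}E_j$ would extend to an entire function of growth $O(|\xi|^2)$, that is, to a polynomial. For real $\xi$ the eigenvalues are simple and strictly increasing. The min-max principle, with test functions supported near $x=0$, gives $E_j(\xi)=o(\xi)$ as $\xi\to+\infty$. No polynomial has both properties, so $\mathcal J$ is infinite.

Now define $\lambda$ by $\lambda^2=\lambda_*^2-\xi+E_n(\xi)$, starting from $\lambda_n^\pm(0)$. Put $a_0=\xi/(\lambda+\gamma)$ and set all other parameters equal to zero. Then $Q=\xi x-E_n(\xi)$, so $\chi=0$. The functions $\lambda^2$, $\lambda^2-\gamma^2$ and $\partial\chi/\partial\lambda$ are nonzero at $\xi=0$, and a path leading from $E_n$ to $E_j$ can be moved off their isolated zeros. Along this path $u$ describes a loop and $\lambda$ remains a simple zero of $\chi$. By the implicit function theorem, the germ of $\lambda_n^\pm$ in all parameters continues to $\lambda_j^+$ or $\lambda_j^-$.
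\end{proof}

\section{Periods of the formal WKB solution}\label{sec:WKB}

In this section the coordinates $z$ in \eqref{Qz} are independent variables, and $\partial_j=\partial/\partial z_j$. We introduce a parameter $\hbar$. The substitution $\psi=\sqrt{ph}\,\phi$ transforms $(\hbar^2L+Q)\phi=0$ into
\[
\psi''=Z\psi,\qquad Z=\frac{q+\hbar^2R}{\hbar^2p^2},\qquad q=pQ,\qquad R=p^2\frac{(\sqrt{ph})''}{\sqrt{ph}} .
\]
Here $R$ is a quadratic polynomial with $R(0)=(\rho^2-1)/4$ and leading coefficient $((\rho+\sigma+1)^2-1)/4$.

If $\zeta$ is a product of two solutions, then $\zeta'^2-2\zeta\zeta''+4Z\zeta^2$ is the square of their Wronskian, and $\zeta'''=4Z\zeta'+2Z'\zeta$. With $\omega=\zeta/p$ and
\[
\cK f=2(q+\hbar^2R)f'+(q+\hbar^2R)'f-\tfrac12\hbar^2p\,(pf)''',
\]
the third order equation gives
\begin{equation}\label{Exact}
\omega\,\cK f=\Big[2(q+\hbar^2R)f\omega-\tfrac12\hbar^2\big(\zeta(pf)''-\zeta'(pf)'+\zeta''pf\big)\Big]' .
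\end{equation}
Normalizing the Wronskian to $2/\hbar$ leads to
\begin{equation}\label{Quad}
q\omega^2+\hbar^2\big(R\omega^2+\tfrac14\zeta'^2-\tfrac12\zeta\zeta''\big)=1,\qquad \zeta=p\omega .
\end{equation}
From now on $\omega=\sum_{k\ge0}\hbar^{2k}\omega_k$ is the unique formal solution of \eqref{Quad} with $\omega_0=q^{-1/2}$. It also satisfies \eqref{Exact}.

The series $S_\pm=(\zeta'\pm2/\hbar)/(2\zeta)$ solve $S'+S^2=Z$. Apply $\partial_j$ to these two equations, multiply by $\zeta$ and add. The result is
\[
\partial_j(2/\zeta)=\omega\,\partial_jQ-\tfrac12\hbar^2\big(\zeta\,\partial_j(S_++S_-)\big)'.
\]
For a cycle $\Gamma$ on the curve $Y^2=q(x)$ we therefore have
\begin{equation}\label{Per}
\Pi^\Gamma:=2\oint_\Gamma\frac{\mathrm dx}{\zeta},\qquad
\Pi_j^\Gamma:=\partial_j\Pi^\Gamma=\oint_\Gamma\omega\,\partial_jQ\dx=\varpi_j^\Gamma+O(\hbar^2),
\end{equation}
where $\varpi_j^\Gamma=\oint_\Gamma\partial_jQ\dx/Y$.

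We take $\Gamma$ to be a loop that closely surrounds $[0,1]$. The coefficients of $\Pi^\Gamma$ are then holomorphic on the set $\Omega$ where $|\tau_i|<1$ and $\operatorname{Re}Q>0$ on $[0,1]$. This set is connected, because it is convex for fixed $\tau$ and contains all points with $Q=1$. Our aim is to show that $\Pi^\Gamma$ satisfies no algebraic PDE.

\subsection{The leading terms}

Call $z$ \emph{generic} if the $\tau_i$ are distinct and different from $0$ and $1$, and $D^2Q$ has $d$ simple zeros $x_1,\dots,x_d$ different from $0$, $1$ and the $1/\tau_i$. Consider the curve $Y^2=q$ over $\C\setminus\{1/\tau_1,\dots,1/\tau_s\}$. Let $\cH$ be the part of its first complex homology that is odd under $Y\mapsto-Y$, and let $\langle\cdot,\cdot\rangle$ be the intersection form.

\begin{Lemma}\label{Dense}
\textup{(a)} The coefficients of $\Pi^\Gamma$ and of all its derivatives are linear combinations of $\varpi_0^\Gamma,\dots,\varpi_\ell^\Gamma$ over $\C(z)$.

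\textup{(b)} Let $\delta\in\cH$ with $\langle\Gamma,\delta\rangle\ne0$. If a polynomial $\Sigma_0(z;\eta,\xi)$ in $\eta,\xi\in\C^{\ell+1}$ over $\C(z)$ is homogeneous in $\xi$ and $\Sigma_0(z;\varpi^\Gamma,\varpi^\delta)\equiv0$, then $\Sigma_0=0$.
\end{Lemma}

\begin{proof}
Join $0,x_1,\dots,x_d,1$ in this order by a simple chain of arcs. Add $s$ arcs from $0$ to $x_1$ so that each bounded face of the resulting plane graph contains exactly one pole. The punctured plane retracts onto this graph. Hence the circles lying over its $d+1+s=\ell+1$ arcs form a basis of $\cH$. Two arcs with exactly one common endpoint give intersection number $\pm1$.

(a) Let $f$ be rational, with finite poles only at zeros and poles of $q$. If all periods of $f\dx/Y$ vanish, then this form equals $\mathrm d(2kY)$ for a rational function $k$, so $f=2qk'+q'k$.

Suppose that $f$ is a linear combination of the $\partial_jQ$. Then $f$ is regular at the zeros of $q$, has poles of order at most $2n_i+1$ at $1/\tau_i$, and is $O(Q)$ at infinity. The first two properties force $k$ to be a polynomial. If $k\ne0$, then $2qk'+q'k$ grows like $x^{1+\deg k}Q$, contrary to the third. So $f=0$.

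The $\partial_jQ$ are linearly independent: only $\partial Q/\partial\tau_i$ has a pole of order $2n_i+1$ at $1/\tau_i$, and the others are $1,x/D^2,\dots,x^d/D^2$. Consequently the period map $\varpi:\cH\to\C^{\ell+1}$ is an isomorphism. Every $f$ as above can thus be written as $\sum_jr_j\partial_jQ+2qk'+q'k$. The pole orders of $k$ are bounded in terms of those of $f$, so this is a finite linear system, and the $r_j$ are rational in $z$ if $f$ is. This applies to all integrands in question.

(b) Fix a generic $z$ at which the coefficients of $\Sigma_0$ are defined. Let $\mathcal G\subset\mathrm{GL}(\cH)$ be the Zariski closure of the monodromy group. By analytic continuation and homogeneity, $\Sigma_0$ vanishes on the periods of $(T\Gamma,tT\delta)$ for all $T\in\mathcal G$ and $t\in\C$. It suffices to show that these pairs fill an open subset of $\cH\times\cH$.

For $e,e'\in\cH$ put $\mathsf N_{e,e'}=\langle\cdot,e\rangle e'+\langle\cdot,e'\rangle e$. Each of our arcs has a freely movable endpoint $x_j$. By the Picard--Lefschetz formula, a full turn of this point around the other endpoint acts as $1\pm\mathsf N_{e,e}$, where $e$ is the circle over the arc. So $\mathsf N_{e,e}$ belongs to the Lie algebra $\mathfrak g$ of $\mathcal G$.

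Any two basis elements are joined by a sequence $e_0,e_1,\dots$ of basis elements with $\langle e_j,e_{j+1}\rangle\ne0$. In a shortest such sequence, $\langle e_0,e_j\rangle=0$ for $j\ge2$. The identity
\[
[\mathsf N_{e,e},\mathsf N_{e',e''}]=2\langle e',e\rangle\mathsf N_{e,e''}+2\langle e'',e\rangle\mathsf N_{e',e}
\]
then shows inductively that $\mathsf N_{e_0,e_j}\in\mathfrak g$. By bilinearity, $\mathfrak g$ contains all $\mathsf N_{e,e'}$.

Now apply these maps to the pair $(\Gamma,\delta)$. If $e$ is orthogonal to $\Gamma$ and $\delta$, then $\mathsf N_{\delta,e}$ and $\mathsf N_{\Gamma,e}$ give nonzero multiples of $(e,0)$ and $(0,e)$. Similarly $\mathsf N_{\delta,\delta}$, $\mathsf N_{\Gamma,\Gamma}$ and $\mathsf N_{\Gamma,\delta}$ give $(\delta,0)$, $(0,\Gamma)$ and $(\Gamma,-\delta)$. Varying $t$ gives $(0,\delta)$. These tangent vectors span $\cH\times\cH$.
\end{proof}

\subsection{The Whittaker model}

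In this subsection only, let
\[
Z=\frac14+\frac\kappa x+\frac{\rho^2-1}{4x^2},\qquad\kappa>0 .
\]
Let $\zeta=\sum_{k\ge0}\zeta_k$ be the formal solution of $\zeta'^2-2\zeta\zeta''+4Z\zeta^2=4$ in which $\zeta_k$ is homogeneous of degree $-2k$ in $(x,\kappa)$. On the line $\operatorname{Re}x=-2\kappa$, oriented upwards, choose the branch of $\zeta_0=(\frac14+\frac\kappa x)^{-1/2}$ that tends to $2$ at the upper end. It tends to $-2$ at the lower end. Integration along this line defines
\[
\Xi(\kappa)=\sum_{k\ge1}\int\zeta_k\,\frac{\mathrm dx}{x}\in\C[[\kappa^{-1}]] .
\]
Up to normalization, this is the derivative of the Voros coefficient computed in \cite{KT}.

\begin{Lemma}\label{Hoelder}
The series $\Xi',\Xi'',\dots$ are algebraically independent over $\C(\kappa)$.
\end{Lemma}

\begin{proof}
In a differential field extension, write $\zeta=\psi_+\psi_-$ with solutions of $\psi''=Z\psi$ whose Wronskian is $\pm2$. The map $\psi\mapsto x\psi'-(\frac x2+\kappa)\psi$ produces solutions for the parameter $\kappa-1$, and it multiplies Wronskians by $\nu=(\kappa-\frac12)^2-\frac14\rho^2$. The product of the two images, divided by $\nu$, thus solves the quadratic equation for $\kappa-1$. Since $\psi_+'\psi_-'=\frac12\zeta''-Z\zeta$, it equals
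\[
\zeta+\nu^{-1}\big(\tfrac12x^2\zeta''-x(\tfrac x2+\kappa)\zeta'+\kappa\zeta\big).
\]
Its leading homogeneous term is $\zeta_0$, and the quadratic equation determines all lower terms. So it coincides with the Taylor expansion of $\zeta(x,\kappa-1)$. Using $\zeta'''=4Z\zeta'+2Z'\zeta$, we obtain
\[
\nu\,\frac{\zeta(x,\kappa-1)-\zeta(x,\kappa)}{x}
=\Big[\Big(\kappa-\frac12+\frac{\rho^2-1}{2x}\Big)\zeta+\frac{x+1}2\zeta'-\frac x2\zeta''\Big]' .
\]
Integrate term by term. The right side gives $4\kappa-2$, and $\int\partial_\kappa\zeta_0\dx/x=-4/\kappa$. Hence
\[
\Xi(\kappa-1)-\Xi(\kappa)=r(\kappa):=\frac2{\kappa-\frac{1+\rho}2}+\frac2{\kappa-\frac{1-\rho}2}+4\log\Big(1-\frac1\kappa\Big).
\]

We finish with H\"older's argument (cf.\ \cite{Hoe,HS}). The ideal of relations among the $\Xi^{(i)}$ in $\C(\kappa)[Y_1,Y_2,\dots]$ is stable under $\kappa\mapsto\kappa-1$, $Y_i\mapsto Y_i+r^{(i)}(\kappa)$. If it is nonzero, then a monic element with least leading monomial in a graded order is invariant under this substitution. Its partial derivatives with respect to the $Y_i$ are invariant too, so there is an invariant polynomial $\sum_{i\le k}C_iY_i+f$ with $C_k\ne0$.

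Invariance means that the $C_i$ are constant and $\sum_iC_ir^{(i)}(\kappa)=f(\kappa)-f(\kappa-1)$. Sum the coefficients of all partial fractions of order $k+1$. The sum is nonzero on the left and zero on the right, a contradiction.
\end{proof}

\subsection{A zero of $Q$ close to an endpoint}

At the boundary point $z^*=(0,1,0,\dots,0)$ of $\Omega$ we have $Q=x$. Let $\cO$ be the ring of holomorphic functions on a sufficiently small polydisc about $z^*$. For $z$ in this polydisc, $Q$ has no pole and exactly one zero $x_0=-z_0/z_1+O(z_0^2)$ in $|x|\le3$.

Let $\delta$ be a lift of the circle $|x|=\frac12$. We represent $\Gamma$ by a path from $-\mathrm i/2$ to $\mathrm i/2$ in $|x|\le\frac12$ that passes between $x_0$ and $0$, followed by a fixed path around $x=1$. Then $\langle\Gamma,\delta\rangle=\pm1$.

The series $\Pi^\delta$ lies in $\cO[[\hbar]]$. Its derivative $\Pi_0^\delta$ is a unit there, because $\varpi_0^\delta=\pm2\pi\mathrm i/\sqrt{z_1}$ for $z_0=0$. We define
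\[
X=(\Pi_0^\delta)^{-1}\partial_0,\qquad\Psi_k=X^k\Pi^\Gamma .
\]

\begin{Lemma}\label{Local}
\textup{(a)} For a multi-index $I$ of order $r\ge1$, the difference $\partial^I\Pi^\Gamma-\Psi_r\prod_j(\Pi_j^\delta)^{I_j}$ is a linear combination of $1,\Psi_1,\dots,\Psi_{r-1}$ over $\cO[[\hbar]]$.

\textup{(b)} The series $\Psi_1,\Psi_2,\dots$ are algebraically independent over $\cO[[\hbar]]$.
\end{Lemma}

\begin{proof}
(a) Let $\mathcal B_0$ be the Banach space of functions continuous on $|x|\le\frac12$ and holomorphic inside, and let $\mathcal B_1=\{f:f,f'\in\mathcal B_0\}$. Consider the map
\[
\C\times\mathcal B_1\to\mathcal B_0,\qquad(e,f)\mapsto e+2qf'+q'f .
\]
At $z^*$ we have $q=Y^2$ with $Y=x\sqrt{1-x}$. There the map is an isomorphism, since the unique preimage of $k$ is given by $e=k(0)$ and $f=Y^{-1}\int_0^x(k-e)\dx/(2Y)$. So it has a holomorphic inverse for $z$ near $z^*$. If $k$ is holomorphic in $|x|<1$, then so is $f$, by the differential equation. We can therefore solve
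\[
\partial_jQ=e_j+\cK f_j
\]
order by order in $\hbar$, with $e_j\in\cO[[\hbar]]$ and with coefficients of $f_j$ holomorphic in $z$ and in $|x|<1$.

Multiply by $\omega$ and use \eqref{Exact}. Integration over $\delta$ gives $\Pi_j^\delta=e_j\Pi_0^\delta$. On $\Gamma$, the inner path contributes only boundary terms at $\pm\mathrm i/2$, and the outer path stays away from the zeros of $q$. So $X_j\Pi^\Gamma\in\cO[[\hbar]]$, where $X_j=\partial_j-e_j\partial_0$.

The commutator $[X_j,X]$ annihilates $\Pi^\delta,z_1,\dots,z_\ell$, and hence vanishes. It follows that
\[
\partial_j\Psi_k-\Pi_j^\delta\Psi_{k+1}=X_j\Psi_k=X^kX_j\Pi^\Gamma\in\cO[[\hbar]]\qquad(k\ge0).
\]
Now (a) follows by induction on $r$.

(b) By induction from \eqref{Quad}, the function $q^{3k+1/2}\omega_k$ is holomorphic near $x=0$ and vanishes to order at least $4k$ in $(x,z_0)$. Its terms of order $4k$ are obtained by replacing $p,q,R$ with $x$, $x(z_0+z_1x)$, $R(0)$. After this replacement, the substitution
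\begin{equation}\label{Scale}
x=\frac{\hbar\tilde x}{2\sqrt{z_1}},\qquad\zeta=\frac{\tilde\zeta}{2\sqrt{z_1}},\qquad\kappa=\frac{z_0}{2\hbar\sqrt{z_1}}
\end{equation}
turns \eqref{Quad} into the equation of the Whittaker model.

Let the inner path of $\Gamma$ consist of the chord that bisects $[x_0,0]$ perpendicularly, together with arcs of $|x|=\frac12$. On the chord we have $|x|=|x-x_0|\ge|x_0|/2$, and so $\omega_k=O(|x|^{-2k-1})$. As $z_0\to0$ with bounded argument, $\oint_\Gamma\omega_k\dx$ is therefore $O(|z_0|^{-2k})$ for $k\ge1$ and $O(|\log z_0|)$ for $k=0$.

When $z_0$ encircles $0$, the cycle $\Gamma$ becomes $\Gamma+2\delta$ for a suitable orientation of $\delta$. Riemann's removable singularity theorem gives
\[
\Pi_0^\Gamma=\frac{\log z_0}{\pi\mathrm i}\,\Pi_0^\delta+\Phi,\qquad\Phi\in\cO[[t]],\quad t=\hbar/z_0 .
\]
We evaluate elements of $\cO[[t]]$ at $z_0=0$ with $t$ fixed. For real $v$, rescale $x$ by $z_0$ on the chord and let $z_0\downarrow0$. For $k\ge1$ the bound on $\omega_k$ permits dominated convergence, and \eqref{Scale} yields
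\[
\Phi|_{z_0=0}=\Phi_0(v)\pm\frac{\Xi(\kappa)}{2\sqrt{z_1}},\qquad\kappa=\frac1{2t\sqrt{z_1}} .
\]

The operator $z_0\partial_0$, taken at fixed $\hbar$, preserves $\cO[[t]]$ and acts as $\kappa\partial_\kappa$ on the values at $z_0=0$. Moreover,
\[
\Psi_1=\frac{\log z_0}{\pi\mathrm i}+\frac{\Phi}{\Pi_0^\delta},\qquad
z_0^k\Psi_{k+1}=\frac{(z_0\partial_0-k+1)(z_0^{k-1}\Psi_k)}{\Pi_0^\delta}.
\]
Hence for $k\ge1$ we have $z_0^k\Psi_{k+1}\in\cO[[t]]$ and
\begin{equation}\label{Init}
z_0^k\Psi_{k+1}\big|_{z_0=0}=C_k(v)\,\kappa^k\,\Xi^{(k)}(\kappa)+\tilde C_k(v),\qquad C_k(v)\ne0 .
\end{equation}

Suppose that the $\Psi_k$ satisfy a nontrivial relation over $\cO[[\hbar]]$. Continuation around $z_0=0$ adds $2$ to $\Psi_1$ and fixes the other $\Psi_k$. So the coefficient of each power of $\Psi_1$ vanishes. After multiplication by a power of $z_0$, we get a nontrivial relation among the $z_0^k\Psi_{k+1}$, $k\ge1$, over $\cO[[\hbar]]$.

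Let $n$ be the least total degree in $(z_0,\hbar)$ that occurs in its coefficients. Substitute $\hbar=z_0t$, divide by $z_0^n$, and put $z_0=0$. The coefficients become polynomials in $t$, and for a suitable real $v$ they do not all vanish. By \eqref{Init}, this contradicts Lemma \ref{Hoelder}.
\end{proof}

\begin{Theorem}\label{Formal}
The derivatives $\partial^I\Pi^\Gamma$, $|I|\ge1$, are algebraically independent over $\C(z,\hbar)$.
\end{Theorem}

\begin{proof}
Suppose not. Choose a nonzero relation $\mathcal P\in\C[z,\hbar][Y_I:|I|\ge1]$ of least total degree in the $Y_I$, and let $r$ be the highest order that occurs in it. By minimality, the homogeneous polynomial
\[
\Sigma(\xi)=\sum_{|I|=r}\pD{\mathcal P}{Y_I}\big(\Pi^\Gamma\big)\,\xi^I
\]
is nonzero. By Lemma \ref{Dense}(a), its first nonzero coefficient in $\hbar$ has the form $\Sigma_0(z;\varpi^\Gamma,\xi)$, where $\Sigma_0$ is a nonzero polynomial over $\C(z)$ that is homogeneous in $\xi$.

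Lemma \ref{Local}(a) turns the relation into a polynomial in $\Psi_1,\dots,\Psi_r$ over $\cO[[\hbar]]$. By Lemma \ref{Local}(b) this is the zero polynomial. Differentiating it with respect to $\Psi_r$ gives $\Sigma(\Pi_0^\delta,\dots,\Pi_\ell^\delta)=0$. The lowest order in $\hbar$ reads $\Sigma_0(z;\varpi^\Gamma,\varpi^\delta)=0$, contrary to Lemma \ref{Dense}(b).
\end{proof}

\section{The converse of the deformation theorem}\label{sec:Conv}

We connect $\Pi^\Gamma$ with the eigenvalues by a recursion for moments. Expand $\cK x^k$ in powers of $v$. Every coefficient is a polynomial in $x,z_0,\hbar$, and for $v=0$ we have $\cK x^k=\varkappa_kx^{k+1}+{}$terms of lower degree, where
\[
\varkappa_k=\tfrac{k+1}2\big(\hbar^2(\rho+\sigma+1)^2-\hbar^2(k+1)^2-4z_0\big).
\]
For a linear functional $\mu$ consider the conditions
\begin{equation}\label{Mom}
\mu(1)=1,\qquad\mu(\cK x^k)=0\quad(k\ge0).
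\end{equation}
They express $\varkappa_k\mu(x^{k+1})$ through lower moments and terms of positive degree in $v$. So they have a unique solution with values in $\mathcal R[[v]]$, where $\mathcal R=\C[z_0,\hbar,\varkappa_0^{-1},\varkappa_1^{-1},\dots]$. To find a given moment up to a given order in $v$, only finitely many $\varkappa_k$ have to be inverted.

Put $M_j=\mu(\partial_jQ)$, so that $M_0=1$. Let $\bar M_j\in\C(z_0)[[v]]$ be the value of $M_j$ at $\hbar=1$.

\begin{Lemma}\label{Moments}
\textup{(a)} $M_j=\Pi_j^\Gamma/\Pi_0^\Gamma$ as power series in $\hbar$ and $v$, for $z_0$ near $1$.

\textup{(b)} For any prescribed order in $v$, the identity $\partial_jE_n(v)=\bar M_j(-E_n(v),v)$, $1\le j\le\ell$, holds up to that order for all sufficiently large $n$.
\end{Lemma}

\begin{proof}
(a) The $\varkappa_k$ and $\Pi_0^\Gamma$ are invertible as power series in $\hbar$ and $v$, the latter with constant term $\pm2\pi/\sqrt{z_0}$. By \eqref{Exact}, the functional $f\mapsto\oint_\Gamma f\omega\dx/\Pi_0^\Gamma$ satisfies \eqref{Mom}. Uniqueness and \eqref{Per} give the assertion.

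(b) Let $v$ be real, $\hbar=1$ and $z_0=-E_n(v)$, and let $\phi$ be a real normalized eigenfunction. Identity \eqref{Exact} holds with $h\phi^2$ in place of $\omega$. Its bracket vanishes at $0$ and $1$, because $\rho,\sigma>0$. So $f\mapsto\int_0^1fh\phi^2\dx$ satisfies \eqref{Mom}, and by first order perturbation theory its value on $\partial_jQ$ is $\partial_jE_n$. At $v=0$ we have $\varkappa_k=\frac{k+1}2((2n+\rho+\sigma+1)^2-(k+1)^2)$, which is nonzero for $k\le2n$. For large $n$ the recursion can thus be carried out to the prescribed order.
\end{proof}

We now return to the variables $(\lambda,w)$. Taylor expansion in $w$ defines a homomorphism $\Theta^*:\C(z_0)[[v]]\to\C(\lambda)[[w]]$. It is injective. Indeed, if $\Theta^*f=0$, then the chain rule and Lemma \ref{Jac} give $\Theta^*\partial_jf=0$ for all $j$, and by iteration all derivatives of $f$ vanish at $v=0$. Write
\[
\theta=\Theta^*\Big(\sum_{j=0}^\ell\bar M_j\,\mathrm dz_j\Big)=\theta_0\,\mathrm d\lambda+\sum_{i=1}^\ell\theta_i\,\mathrm dw_i,\qquad
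\mathcal D_i=\pD{}{w_i}-\frac{\theta_i}{\theta_0}\pD{}{\lambda}.
\]
Here $\theta_0=-2\lambda+O(w)$ is a unit. Lemma \ref{Moments}(a) implies $\theta\wedge\mathrm d\theta=0$, so the derivations $\mathcal D_i$ commute. We put $\Lambda_I=\mathcal D^I\lambda\in\C(\lambda)[[w]]$.

\begin{Lemma}\label{Jets}
The series $\partial_\lambda^k\Lambda_I$ with $k\ge0$ and $I\ne0$ are algebraically independent over $\C(\lambda,w)$.
\end{Lemma}

\begin{proof}
Fix $r\ge1$. The number of pairs $(k,I)$ with $I\ne0$ and $k+|I|\le r$ is $N_r=\binom{\ell+1+r}{r}-r-1$. Let $\mathcal E_r$ be the field that the corresponding series generate over $\C(\lambda,w)$. We show that its transcendence degree is at least $N_r$.

Since $\Pi_j^\Gamma=M_j\Pi_0^\Gamma$, all derivatives of $\Pi^\Gamma$ of orders $1,\dots,r$ are polynomials in $\partial_0\Pi^\Gamma,\dots,\partial_0^r\Pi^\Gamma$ and the derivatives of the $M_j$ of order less than $r$. By Theorem \ref{Formal}, the latter derivatives have transcendence degree at least $N_r$ over $\C(z,\hbar)$.

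The substitution $z_j\mapsto z_j/\hbar^2$ for $0\le j\le d$ takes $\cK|_{\hbar=1}$ to $\hbar^{-2}\cK$. It therefore takes each derivative of $\bar M_j$ to a power of $\hbar$ times the same derivative of $M_j$. So the derivatives of the $\bar M_j$ of order less than $r$ have transcendence degree at least $N_r$ over $\C(z)$. The same holds for their images under $\Theta^*$ over $\C(\lambda,w)$, because this field is algebraic over $\Theta^*\C(z)$ by Lemma \ref{Jac}.

It remains to see that these images lie in $\mathcal E_r$. The ratios $\theta_i/\theta_0$ lie in $\mathcal E_1$. By Lemma \ref{Jac} and $\bar M_0=1$, so do the $\Theta^*\bar M_j$. Since $\partial/\partial w_i=\mathcal D_i-(\mathcal D_i\lambda)\partial_\lambda$, every partial derivative maps $\mathcal E_k$ into $\mathcal E_{k+1}$. The chain rule completes the proof.
\end{proof}

By a \emph{differential polynomial} we mean a polynomial $P$ in an unknown $\Lambda$ and its partial derivatives with respect to $u$, whose coefficients are functions of $u$. We write $P[\lambda]$ for the result of inserting an eigenvalue.

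\begin{Lemma}\label{Det}
Let $m_1,\dots,m_r$ be distinct monomials in $\Lambda$ and its derivatives with respect to $a,b,\tau$. Every infinite set of eigenvalues contains $\lambda^{(1)},\dots,\lambda^{(r)}$ such that $\det(m_i[\lambda^{(j)}])$ does not vanish identically on $\mathcal U$.
\end{Lemma}

\begin{proof}
It suffices to consider the slice $c=0$. Replacing $\partial^I\Lambda$ by $\Lambda_I$ in $m_i$ gives series $\hat m_i\in\C(\lambda)[[w]]$. By Lemma \ref{Jets}, the $\Lambda_I$ with $I\ne0$ behave as differential indeterminates over $(\C(\lambda),\partial_\lambda)$. The differential field they generate has constants $\C$, and distinct monomials in $\lambda$ and these indeterminates are linearly independent over $\C$. So the Wronskian $\det(\partial_\lambda^{j-1}\hat m_i)$ is nonzero. Consequently
\[
\det\big(\hat m_i(t_j,w)\big)\in\C(t_1,\dots,t_r)[[w]]
\]
is nonzero, as applying $\prod_j\partial_{t_j}^{j-1}$ and setting all $t_j=\lambda$ gives the Wronskian. Let $T(t_1,\dots,t_r;w)$ be its nonzero homogeneous part of least degree in $w$.

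Differentiate \eqref{Link} and use Lemma \ref{Moments}(b). This shows that $\theta$ vanishes on the graph of $\lambda_n^\pm$ up to any prescribed order in $w$, once $n$ is large. By induction on $I$, we get $\partial^I\lambda_n^\pm(w)=\Lambda_I(\lambda_n^\pm(w),w)$ in the same sense. For eigenvalues of sufficiently large index, therefore,
\[
\det(m_i[\lambda^{(j)}])=T\big(\lambda^{(1)}(0),\dots,\lambda^{(r)}(0);w\big)+\text{terms of higher degree}.
\]
Each $\lambda^{(j)}(0)$ can be chosen from an infinite set of numbers, so we can make the first term nonzero.
\end{proof}

\begin{Theorem}\label{Main}
Let $P$ be a differential polynomial of any order, whose coefficients are continuous on a nonempty open set $\mathcal V\subset\mathcal U$. The following statements are equivalent.
\begin{enumerate}
\item[(i)] $P[\lambda]=0$ on $\mathcal V$ for infinitely many eigenvalues $\lambda$.
\item[(ii)] $P[\lambda]=0$ on $\mathcal V$ for all eigenvalues $\lambda$.
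\item[(iii)] There are an integer $e\ge0$ and finitely many differential polynomials $P_{j,I}$ with continuous coefficients such that
\[
\Delta(\Lambda;u)^e\,P=\sum_{j,I}P_{j,I}\,\partial^IF_j ,
\]
where $\partial^IF_j$ are the total derivatives of the expressions \eqref{Fj}.
\end{enumerate}
If the coefficients of $P$ are entire functions on $\C^{3N+s}$, for instance polynomials, then these statements are also equivalent to
\begin{enumerate}
\item[(iv)] $P[\lambda]=0$ on $\mathcal V$ for one eigenvalue $\lambda$.
\end{enumerate}
In particular, any one eigenvalue and all its derivatives with respect to $a,b,\tau$ are algebraically independent over the ring of entire functions of $u$.
\end{Theorem}

\begin{proof}
By Theorem \ref{Exist}, (iii) gives $P[\lambda]=0$ on a dense subset of $\mathcal V$, and (ii) follows by continuity. Clearly (ii) implies (i) and (iv). For entire coefficients, the identity in (iv) extends to $\mathcal U$ and persists under analytic continuation, so Lemma \ref{Branch} gives (i).

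Now assume (i). Modulo the $F_j$, Cramer's rule expresses $\Delta\,\partial\Lambda/\partial c_k$ through $\Lambda$ and its first derivatives with respect to $a,b,\tau$. Order the derivatives of $\Lambda$ first by the number of differentiations with respect to $c$, and then by total order. Differentiating these congruences expresses $\Delta$ times any derivative that involves $c$ through lower ones. After finitely many steps we reach
\[
\Delta^eP=\sum_{j,I}P_{j,I}\,\partial^IF_j+\sum_{i=1}^rp_i(u)\,m_i,
\]
with distinct monomials $m_i$ as in Lemma \ref{Det}. The $p_i$ and the coefficients of the $P_{j,I}$ are linear combinations of the coefficients of $P$ over $\R[u,1/D(1)]$, so they are continuous.

Infinitely many eigenvalues satisfy $\sum_ip_im_i[\lambda]=0$. Choose $r$ of them by Lemma \ref{Det}. Their determinant is real analytic on $\mathcal U$, and hence nonzero on a dense set. So all $p_i$ vanish, which proves (iii). The same argument, together with Lemma \ref{Branch}, proves the last assertion.
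\end{proof}

For quasilinear equations of first order we obtain the converse of Schmid's theorem.

\begin{Theorem}\label{Converse}
Let $f_k$ and $g$ be polynomials in $\lambda$ with coefficients continuous on $\mathcal V$. Then \eqref{PDE} holds for infinitely many eigenvalues if and only if
\[
\Delta f_k=\sum_{j=0}^{N-1}h_jf_{jk}\quad\text{for all }k,\qquad\Delta g=\sum_{j=0}^{N-1}h_jg_j
\]
with polynomials $h_j$ of the same kind. In this case $G=\Delta^{-1}\sum_jh_jG_j$, which is rational in $x$ and $\lambda$, solves the deformation equation \eqref{Def} wherever $\Delta\ne0$. For entire coefficients it suffices that \eqref{PDE} holds for one eigenvalue.
\end{Theorem}

\begin{proof}
Let $P=\sum_kf_k\,\partial\Lambda/\partial u_k-g$. By Cramer's rule there are $h_j$ such that $\Delta P-\sum_jh_jF_j$ contains no derivative with respect to $c$. If $P$ annihilates infinitely many eigenvalues, this difference is zero by Lemma \ref{Det}. Comparing coefficients gives the stated identities, and $G$ solves \eqref{Def} by linearity. The remaining assertions follow from Theorem \ref{Main}.
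\end{proof}

Two restrictions in these theorems cannot be dropped. With continuous coefficients, finitely many eigenvalues do not suffice, since they are annihilated by a product of factors $\Lambda-\lambda_n^\pm(u)$. Nor can we allow arbitrary entire dependence on $\Lambda$, since all eigenvalues satisfy $\chi(\Lambda,u)=0$.

\section{Some special cases}\label{sec:Ex}

\subsection{Systems with a constant matrix $U$}

For $N=1$ and $s=0$ we have the three-parameter generalization of the confluent Heun equation from \cite[Section 5.1]{S1}. Here $F_0=0$ is the PDE of \cite[Theorem 5.3]{S1}. By Theorem \ref{Main}, it generates all algebraic differential equations of each eigenvalue.

\subsection{Systems with a polynomial matrix $U$}

Let $s=0$, so that $U$ is a polynomial of degree $N-1$. The equation in \cite[Section 5.2]{S1} is $F_{N-1}=0$, and there are exactly $N-1$ further independent ones. To write down $F_0$, put $\nabla f=(xf(x)-f(1))/(1-x)$. The factors of $\partial\lambda/\partial a_k$, $\partial\lambda/\partial b_k$ and $\partial\lambda/\partial c_k$ are the coefficients of $x^k$ in
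\begin{align*}
&\lambda(xA)'+(2\alpha\lambda-\eta_0)A+2\lambda\nabla\big(\beta A+(\gamma-\lambda)B\big),\\
&\lambda(xB)'+\lambda\big(\lambda+\gamma+C(1)\big)A-\lambda(\lambda-\gamma)\nabla C,\\
&\lambda(xC)'+2\lambda\big(\lambda+\gamma+C(1)\big)B+(\eta_0-2\alpha\lambda)C-2\beta\lambda\nabla C,
\end{align*}
respectively. The right side is $g_0=\beta(\lambda+\gamma)A(1)+(\gamma^2-\lambda^2)B(1)+\alpha(\lambda-\gamma)C(1)$.

\subsection{Systems with one additional simple pole}

For $N=s=n_1=1$ and $\tau_1\ne0$, the system is Fuchsian with singular points $0$, $1$, $1/\tau_1$, $\infty$. For $\alpha=\beta$ and $\gamma=0$, the matrix $G$ in \cite[Section 6.1]{S1} is $(1-1/\tau_1)G_0$. The PDE was obtained there under hypotheses that were left unverified. Theorem \ref{Exist} establishes it for all $\alpha,\beta>0$ and $\gamma\in\R$, and Theorem \ref{Main} shows that it generates all others.

\section{Summary}

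For $2\times2$ systems with regular singular endpoints and a general rational coefficient matrix, the deformation equation accounts for all polynomial differential equations common to the eigenvalues. It has $N$ explicit solutions, and the resulting PDEs determine the derivatives with respect to $N$ of the parameters. The derivatives with respect to the other $2N+s$ parameters satisfy no algebraic relation, even for a single eigenvalue and with entire coefficients. Schmid's sufficient condition is therefore also necessary for these systems.

The proof uses the full family $U$, in particular through the monodromy in Lemma \ref{Dense}. It does not settle the converse for arbitrary subfamilies, for problems on a half-line, or for $2n\times2n$ systems with $n>1$.

\end{document}
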